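\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Feller property on coverings via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Riemannian manifold is Feller if its heat semigroup preserves the continuous functions vanishing at infinity. Pigola and Setti showed, by heat kernel methods, that this property passes from a manifold to its Riemannian coverings. We give a short elliptic proof, based on the elementary maximum principle and the barrier $1+\varepsilon d^{2}$ on one small ball of the base. Neither completeness of the manifold nor normality of the covering is required. The same tools give their comparison theorem with model manifolds and a deterministic proof of Hsu's curvature criterion.
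\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Feller, or $C_{0}$-diffusion, property of the Laplace--Beltrami operator. Its study goes back to R. Azencott, \cite{Az}, and was developed systematically by S. Pigola and A.G. Setti, \cite{PS}. Among the several results of \cite{PS}, our object is the one announced there as a main theorem, Theorem 9.5: \textit{if $\pi:\widehat{M}\rightarrow M$ is a Riemannian covering and $M$ is Feller, then $\widehat{M}$ is Feller.}

\medskip

Pigola and Setti treat finite coverings by elliptic methods, and their argument was extended to submersions with compact minimal fibers by M.C. Brand\~{a}o and J.Q. Oliveira, \cite{BO}. For infinite coverings the difficulty is that a divergent sequence in $\widehat{M}$ may project into a compact set. Here \cite{PS} leaves aside the elliptic approach and combines three tools: a semigroup domination theorem of M. Bordoni, \cite{Bo}; a summation of the heat kernel over deck transformations, which are taken to act transitively on the fibers; and the parabolic mean value inequality.

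Later B. Hua, F. M\"{u}nch and R.K. Wojciechowski, \cite{HMW}, pointed out a more direct route, which they carried out for regular coverings of graphs. It starts from the formula expressing the heat kernel of the base as the sum of that of the covering over a fiber. On manifolds this formula is a theorem in its own right (see \cite{BP}, \cite{HMW} for normal coverings). One also needs the sum to converge locally uniformly, because compact sets are no longer finite.

\medskip

The proof given below involves no group action, no sum over a fiber, and no mean value, Harnack or gradient estimate. We look at the upper limit $L$ at infinity of a bounded function on $\widehat{M}$ which solves $\Delta w=w$ outside a compact set. If $L>0$, the Feller property of $M$ forces this value to be approached over a single small ball of $M$. All the sheets over that ball carry the same quadratic barrier, and the maximum principle gives $L\leq\theta L$ with $\theta<1$.

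Two ingredients are borrowed, and both are proved in the text. The reduction to an elliptic problem is a variant of Azencott's criterion. Domination by a function lifted from the base plays the role that Bordoni's theorem has in \cite{PS}. Local barriers are of course classical: they express that Brownian motion needs a definite time to leave a ball, a principle applied to the Feller property by E. Hsu, \cite{Hsu}, and X.-M. Li, \cite{Li}. Our contribution is to observe that one such barrier, used along a maximizing sequence in the spirit of the Omori--Yau principle, replaces the rest of the heat kernel argument.

\medskip

The proof occupies Sections \ref{section potentials} and \ref{section coverings}. The last two sections are complements and are not needed for it. Section \ref{section models} recovers the comparison theorem \cite[Theorem 6.9]{PS}, and Section \ref{section hsu} gives the deterministic proof of Hsu's theorem asked for in \cite[Remark 10.2]{PS}.

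\section{Potentials and the Feller property\label{section potentials}}

All manifolds are connected and without boundary. They are not assumed to be complete unless we say so. The Laplacian $\Delta$ is negative definite, and $x\rightarrow\infty$ means that $x$ leaves every compact set. We write $C_{0}(M)$ for the space of continuous functions tending to $0$ at infinity.

We shall use the maximum principle in its simplest form. If $D\subset\subset M$ is open and $u\in C^{2}(D)\cap C(\overline{D})$, then
\begin{equation}
\Delta u\geq u\text{ on }D,\quad u\leq0\text{ on }\partial D
\qquad\Longrightarrow\qquad u\leq0\text{ on }D.
\label{mp}
\end{equation}
Indeed, at a positive interior maximum we would have $\Delta u\leq0<u$.

Let $P_{t}$ be the minimal heat semigroup of $M$. It has a strictly positive kernel, satisfies $P_{t}1\leq1$, and preserves bounded continuous functions. The manifold is \emph{Feller} if $P_{t}C_{0}(M)\subset C_{0}(M)$ for every $t>0$.

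By a \emph{source} we mean a function $0\leq f\in C_{c}^{\infty}(M)$ which is not identically zero. Its \emph{potential} is
\[
Rf=\int_{0}^{+\infty}e^{-t}P_{t}f\,dt.
\]
The following facts are part of the construction of $P_{t}$ and of its resolvent on an arbitrary manifold; see \cite{Do} and \cite[Chapters 5, 7 and 8]{Gr}.

\begin{itemize}
\item[(a)] $Rf$ is smooth, $0<Rf\leq\max f$, and $(1-\Delta)Rf=f$.

\item[(b)] If $\Omega_{n}\nearrow M$ is a smooth, relatively compact exhaustion, then $Rf$ is the increasing limit of the solutions $w_{n}\geq0$ of $(1-\Delta)w_{n}=f$ on $\Omega_{n}$, $w_{n}=0$ on $\partial\Omega_{n}$.
\end{itemize}

Applying (\ref{mp}) to $w_{n}-v$, we obtain the usual minimality property: for $v\in C^{2}(M)$,
\begin{equation}
v\geq0,\quad(1-\Delta)v\geq f\qquad\Longrightarrow\qquad Rf\leq v.
\label{min}
\end{equation}

The next lemma is Azencott's criterion (\cite{Az}; see also \cite[Theorem 3.2]{PS}), with a potential in place of the solution of an exterior problem.

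\begin{lemma}
\label{lemma potential}Let $f$ be any source on $M$. Then $M$ is Feller if and only if $Rf\in C_{0}(M)$.
\end{lemma}

\begin{proof}
If $M$ is Feller, then $Rf\in C_{0}(M)$ by dominated convergence. Conversely, suppose that $Rf\in C_{0}(M)$, and let $u\in C_{0}(M)$ and $\delta>0$. Since $Rf>0$ and $\{|u|\geq\delta\}$ is compact, we have $|u|\leq\delta+C\,Rf$ for some $C>0$. Hence
\[
|P_{t}u|\leq\delta+Ce^{t}\int_{t}^{+\infty}e^{-s}P_{s}f\,ds\leq\delta+Ce^{t}Rf.
\]
Thus $|P_{t}u|\leq2\delta$ outside a compact set.
\end{proof}

\section{Feller property and Riemannian coverings\label{section coverings}}

We can now prove the theorem of Pigola and Setti.

\begin{theorem}
\label{th covering}Let $\pi:\widehat{M}\rightarrow M$ be any Riemannian covering. If $M$ is Feller, then $\widehat{M}$ is Feller.
\end{theorem}

\begin{proof}
We may assume that $\widehat{M}$ is non-compact. Choose a source $f$ on $\widehat{M}$, and a source $F$ on $M$ with $F\geq\max f$ on $\pi(\operatorname{supp}f)$. Let $w=Rf$ and $v=RF$ be their potentials, on $\widehat{M}$ and $M$ respectively. Since $\pi$ is a local isometry, $(1-\Delta)(v\circ\pi)=F\circ\pi\geq f$, and (\ref{min}) gives
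\begin{equation}
w\leq v\circ\pi.
\label{dom}
\end{equation}
By Lemma \ref{lemma potential}, we know that $v\in C_{0}(M)$, and we have to show that the finite number
\[
L=\limsup_{y\rightarrow\infty}w(y)
\]
is zero. Suppose that $L>0$, and take $y_{k}\rightarrow\infty$ with $w(y_{k})\rightarrow L$. By (\ref{dom}), the points $\pi(y_{k})$ eventually lie in the compact set $\{v\geq L/2\}$. Passing to a subsequence, we may assume that $\pi(y_{k})\rightarrow x\in M$.

Let $B$ be the closed ball of radius $\rho$ about $x$, with $\rho>0$ so small that $B$ is compact and lies in an evenly covered normal neighborhood of $x$. There $d(x,\cdot)^{2}$ is smooth, so we can fix $\varepsilon>0$ such that
\[
\varphi=1+\varepsilon\,d(x,\cdot)^{2}
\qquad\text{satisfies}\qquad
\Delta\varphi\leq1\leq\varphi\quad\text{on }B.
\]

For large $k$, let $B_{k}$ be the sheet over $B$ containing $y_{k}$. These sheets eventually miss any given compact set $K$. Indeed, the sheets form a disjoint open cover of $\pi^{-1}(B)$, so only finitely many meet the compact set $K\cap\pi^{-1}(B)$, and $y_{k}$ eventually leaves their compact union. Consequently $\Delta w=w$ on $B_{k}$ for large $k$, and
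\[
\limsup_{k\rightarrow\infty}\,\max_{B_{k}}w\leq L.
\]
Since $\varphi\circ\pi=1+\varepsilon\rho^{2}$ on $\partial B_{k}$, the maximum principle (\ref{mp}), applied to the difference of the two sides, yields
\begin{equation}
w\leq\frac{\varphi\circ\pi}{1+\varepsilon\rho^{2}}\,\max_{B_{k}}w
\qquad\text{on }B_{k}.
\label{drop}
\end{equation}
Evaluate at $y_{k}$ and let $k\rightarrow\infty$. As $\varphi(\pi(y_{k}))\rightarrow\varphi(x)=1$, we find
\[
L\leq\frac{L}{1+\varepsilon\rho^{2}},
\]
a contradiction.
\end{proof}

\begin{remark}
The converse fails in general, \cite[Example 9.3]{PS}, but holds for finite coverings, \cite[Proposition 9.2]{PS}. In the present notation the reason is that $F\circ\pi$ is then a source and exhaustions lift to exhaustions, so that $R(F\circ\pi)=(RF)\circ\pi$ by (b).
\end{remark}

\section{Comparison with rotationally symmetric manifolds\label{section models}}

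From now on $M$ is complete and non-compact, of dimension $m\geq2$, and $r$ is the distance from a point $o\in M$. Let $G$ be a smooth even function, and suppose that the solution of
\[
g^{\prime\prime}+Gg=0,\qquad g(0)=0,\quad g^{\prime}(0)=1,
\]
is positive on $(0,+\infty)$. The model $M_{g}$ is $\mathbb{R}^{m}$ with the metric $dr^{2}+g(r)^{2}d\theta^{2}$.

We recall the Laplacian comparison theorems; see \cite[Chapter 2]{PRS}. If $o$ is a pole and the radial sectional curvatures satisfy $\mathrm{Sec}_{rad}\leq G(r)$, then $\Delta r\geq(m-1)g^{\prime}/g$ away from $o$. If $\mathrm{Ric}(\nabla r,\nabla r)\geq(m-1)G(r)$ on a ball about $o$, then $\Delta r\leq(m-1)g^{\prime}/g$ weakly on the punctured ball. Weak inequalities suffice for our purposes: (\ref{mp}) remains true for Lipschitz $u$ with $\Delta u\geq u$ weakly, as one sees by testing against $(u-\delta)_{+}$, $\delta>0$.

The following is \cite[Theorem 6.9]{PS}, with part (b) in contrapositive form. The original proof of (b) goes through the integral test for Feller models, volume comparison and stochastic completeness. These can be avoided by transplanting solutions on finite balls, in the manner of J. Cheeger and S.T. Yau, \cite{CY}.

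\begin{theorem}
(a) If $o$ is a pole, $\mathrm{Sec}_{rad}\leq G(r)$, and $M_{g}$ is Feller, then $M$ is Feller.

(b) If $\mathrm{Ric}(\nabla r,\nabla r)\geq(m-1)G(r)$ and $M$ is Feller, then $M_{g}$ is Feller.
\end{theorem}

\begin{proof}
Choose a smooth non-increasing function $f$ on $[0,+\infty)$, equal to $1$ near $0$ and compactly supported in $[0,\mathrm{inj}(o))$. Then $f(r)$ is a source on both $M$ and $M_{g}$. Let $w$ be its potential on $M$. On $M_{g}$, the Dirichlet solutions $u_{n}\geq0$ on the balls of radius $n$ are radial by uniqueness, and they increase to the potential $u$. We regard $u_{n}$ and $u$ as functions of one variable.

We claim that $u_{n}^{\prime}\leq0$. Otherwise, since $u_{n}^{\prime}(0)=0\geq u_{n}^{\prime}(n)$, there is an interval $(\alpha,\beta)$ on which $u_{n}^{\prime}>0$ and at whose endpoints $u_{n}^{\prime}=0$. Then $u_{n}^{\prime\prime}(\alpha)\geq0\geq u_{n}^{\prime\prime}(\beta)$. At a critical point the model Laplacian of $u_{n}$ equals $u_{n}^{\prime\prime}$ (or $mu_{n}^{\prime\prime}$ at the pole), so the equation gives
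\[
f(\alpha)\leq u_{n}(\alpha)<u_{n}(\beta)\leq f(\beta).
\]
This contradicts the monotonicity of $f$ and proves the claim.

Laplacian comparison now shows that, on $B_{n}(o)\subset M$, we have $(1-\Delta)u_{n}(r)\geq f(r)$ in case (a), and $(1-\Delta)u_{n}(r)\leq f(r)$ weakly in case (b). The point $o$ causes no trouble, because $u_{n}(r)$ is smooth near it. Also, $u_{n}(r)=0$ on $\partial B_{n}(o)$.

In case (a), take $\Omega_{n}=B_{n}(o)$. Then (\ref{mp}) gives $w_{n}\leq u_{n}(r)$, whence $w\leq u(r)$. In case (b), it gives $u_{n}(r)\leq w$, whence $u(r)\leq w$. Since $r:M\rightarrow\lbrack0,+\infty)$ is proper and onto, both assertions follow from Lemma \ref{lemma potential}.
\end{proof}

\section{On Hsu's curvature criterion\label{section hsu}}

A lower Ricci bound tells us how large $\varepsilon$ may be taken in the barrier of Section \ref{section coverings}. Iterating the analogue of (\ref{drop}) then proves the following theorem of Hsu, \cite{Hsu}. The iteration is an analytic counterpart of his estimates for Brownian motion. A similar infinite product appears, for graphs, in \cite[Theorem 3.2]{HMW}.

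\begin{theorem}
Let $M$ be complete and non-compact, with $\mathrm{Ric}\geq-(m-1)\kappa(r)^{2}$, where $\kappa$ is positive and non-decreasing on $[0,+\infty)$ and $1/\kappa\notin L^{1}(+\infty)$. Then $M$ is Feller.
\end{theorem}

\begin{proof}
Let $w$ be the potential of a source supported in $B_{1}(o)$, and set $a_{n}=\max_{\{r=n\}}w$ for $n\geq1$. Apply (\ref{mp}) to $w_{j}-a_{n}$ on $\Omega_{j}\cap\{r>n\}$, where the $w_{j}\leq w$ are the Dirichlet solutions of Section \ref{section potentials}. Letting $j\rightarrow\infty$, we get
\begin{equation}
w\leq a_{n}\qquad\text{on }\{r\geq n\}.
\label{outer}
\end{equation}

Let $n\geq2$, choose $y$ with $r(y)=n$ and $w(y)=a_{n}$, and put $d=d(y,\cdot)$ and $c=\kappa(n+1)$. The ball $B_{1}(y)$ lies in $\{n-1<r<n+1\}$, so on it $\Delta w=w$, $w\leq a_{n-1}$ and $\mathrm{Ric}\geq-(m-1)c^{2}$. By Laplacian comparison and the inequality $s\coth s\leq1+s$,
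\[
\Delta d^{2}\leq2+2(m-1)\,cd\coth(cd)\leq2m(1+c)=:\frac{1}{\varepsilon_{n}}
\]
weakly on $B_{1}(y)$. Thus $\varphi=1+\varepsilon_{n}d^{2}$ satisfies $\Delta\varphi\leq1\leq\varphi$, and the weak form of (\ref{mp}) gives $w\leq a_{n-1}\varphi/(1+\varepsilon_{n})$ on $B_{1}(y)$. At the center this reads
\[
a_{n}\leq\frac{a_{n-1}}{1+\varepsilon_{n}}.
\]
Since $1+\kappa\leq(1+1/\kappa(0))\,\kappa$, the integral test shows that $\sum\varepsilon_{n}=+\infty$. Hence $a_{n}\rightarrow0$. By (\ref{outer}) we have $w\in C_{0}(M)$, and Lemma \ref{lemma potential} completes the proof.
\end{proof}

\end{document}
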